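\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\VV}{{\mathbb V}^{\dagger}}
\newcommand{\Bun}{\mathrm{Bun}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Theta functions and the algebra of conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

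\begin{abstract}
Let $G$ be a simple and simply connected complex group. For classical $G$,
Zhang and Zhou showed that (1) moduli spaces of semistable parabolic
$G$-bundles are of Fano type in genus at least three, and (2) the algebra of
conformal blocks of a stable pointed curve is finitely generated. We give short
proofs of both results, valid for every $G$ and every genus. Both follow from
one statement about base loci on the moduli stack, and the proof of (2) uses no
birational geometry.
\end{abstract}
\maketitle

\section{Introduction}

A normal complex projective variety $M$ is \emph{of Fano type} when it carries
an effective $\mathbb Q$-divisor $\Delta$ for which $(M,\Delta)$ is klt and
$-(K_M+\Delta)$ is nef and big (see \cite{PS}).

Let $G$ be a simple and simply connected complex group with Lie algebra $\fg$.
Let $C$ be a smooth connected projective curve of genus $g$ with a finite set
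$I$ of marked points. Parabolic data $\omega$ at $I$ determine a moduli space
$\sM_{G,\omega}$ of semistable parabolic $G$-bundles (see Section
\ref{sec moduli}). The first result is

\begin{thm}[=Theorem \ref{thm fano}]\label{intro fano}
For every $G$, $g$ and $\omega$, the moduli space $\sM_{G,\omega}$ is of Fano
type if it is nonempty. It is nonempty when $g\geq 2$.
\end{thm}

For a stable pointed curve $X$, the conformal blocks of all levels and weights
form a graded algebra $\VV_{X,\fg}$ (see Section \ref{sec blocks}). The second
result is

\begin{thm}[=Theorem \ref{thm fg}]\label{intro fg}
The algebra $\VV_{X,\fg}$ is finitely generated for every simple Lie algebra
$\fg$ and every $X\in\overline{\sM}_{g,n}$.
\end{thm}

For $\mathfrak{sl}_r$, Theorem \ref{intro fg} is due to Belkale and Gibney
\cite{BG} when $n=0$, and to Moon and Yoo \cite{MY} for all $n$. The general
statement is \cite[Conjecture 1.4]{MY}. Wilson \cite{W} treated types $A$ and
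$C$ with $n=0$. The closest work is that of Zhang and Zhou \cite{ZZ}, who proved
both theorems for classical groups, the first one for $g\geq3$.

Following \cite{MY}, the proof in \cite{ZZ} realizes $\VV_{X,\fg}$ as the Cox
ring of a variety of Fano type and applies \cite{BCHM}. It needs codimension two
estimates for the complements of the stable and regularly stable loci, a
separate proof of ampleness of the anti-canonical class for each classical type,
and the theorems of \cite{BGLM} and \cite{GOST}. None of these is used here.

Instead we work on the stack of $G$-bundles with full flags. By Proposition
\ref{prop base}, a bundle is semistable for a given weight exactly when a
conformal block of that weight does not vanish at it. The weights fall into
finitely many polyhedral chambers. On each chamber, finite generation is then a
consequence of the coherence of proper direct images. The Fano type property
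follows by applying Bertini's theorem to a single pluri-anticanonical section.
At no point do we extend sections across an unstable locus or prove that a given
line bundle is ample.

Besides textbook facts, we quote the existence of the projective moduli spaces,
the description of conformal blocks as sections, the factorization theorem, the
canonical reduction of a $G$-bundle, and Faltings' criterion for semistability
of vector bundles. For Theorem \ref{intro fano} only, we also use, as \cite{ZZ}
does, that images of varieties of Fano type are of Fano type.

Several of the ideas are borrowed. Mukai \cite{Mu} deduced finite generation
from chambers and Zariski's lemma on semiample bundles, for parabolic bundles of
rank two on $\mathbb P^1$ (see also \cite[Lemma 2.8]{HK}). Proposition
\ref{prop base} is a parabolic form of Faltings' criterion \cite{F}, and is
close to \cite[\S\S8--9]{T}. We prove it in full but claim no novelty for it:
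the passage to a ramified cover comes from \cite{TW,BS}, determinant bundles on
such covers are compared in \cite{BMW}, and the weight computation is as in
\cite{H}. The use of extra marked points and of the anti-canonical weight
follows \cite{MY,ZZ}, and the treatment of nodes follows Manon \cite{M}.

Section 2 fixes notation and shows that stable bundles exist. Section 3
determines the base loci. Theorems \ref{intro fano} and \ref{intro fg} are
proved in Sections 4 and 5, which are independent of each other.

\section{Preliminaries}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $W$ be the
Weyl group, $\theta$ the highest root, $\rho$ the half sum of the positive
roots, and $h^\vee=(\rho,\theta)+1$ the dual Coxeter number. Here the invariant
form is normalized by $(\theta,\theta)=2$. We use it to regard cocharacters of
$T$ as weights. Summing over all roots, we have
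\begin{equation}\label{eq killing}
\sum_\alpha(\alpha,\mu)\,\alpha=2h^\vee\mu .
\end{equation}
The closed fundamental alcove is
$$\Phi_0=\{h\in X^*(T)_{\mathbb R}\mid 0\leq(\alpha,h)\leq1
\text{ for all roots }\alpha>0\}.$$
Its interior contains $\rho/h^\vee$.

\subsection{Parabolic $G$-bundles and their moduli}\label{sec moduli}

Let $\sB$ be the stack of pairs $\xi=(E,\{s_x\}_{x\in I})$, where $E$ is a
$G$-bundle on $C$ and $s_x\in E|_x/B$. It is smooth and irreducible, of
dimension $(g-1)\dim G+|I|\dim G/B$. We write $E(V)$ for the bundle associated
with a representation $V$, and $\sE$ for the universal $G$-bundle.

Let $Q$ be a subgroup of $G$ containing $T$. A reduction $E_Q$ of $E$ has
\emph{position} $w\in W^I$ if each fibre $E_Q|_x$, $x\in I$, has a
trivialization in which $s_x=w_x^{-1}B$. For $a\in\Phi_0^I$ and a character
$\chi$ of $Q$, we then put
$$\deg_a(E_Q,\chi)=\deg E_Q(\chi)+\sum_{x\in I}(w_x\chi,a_x).$$
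If $Q\supset B$ is parabolic, then by the Bruhat decomposition every reduction
has a position, and $w_x\chi$ does not depend on its choice.

\begin{defn}\label{def ss}
The point $\xi$ is \emph{$a$-semistable} (resp.\ \emph{$a$-stable}) if
$\deg_a(E_Q,\chi)\leq0$ (resp.\ $<0$) for all parabolic $Q\supset B$, all
reductions $E_Q$ and all nonzero dominant characters $\chi$ of $Q$. We write
$\sB_a$ for the $a$-semistable locus.
\end{defn}

By linearity in $\chi$, it is enough to test maximal $Q$, with $\chi$ any one
positive multiple of the corresponding fundamental weight.

\emph{Parabolic data} $\omega=(\{P_x\}_{x\in I},a)$ consist of a rational point
$a\in\Phi_0^I$ with $(\theta,a_x)<1$ for all $x$, together with the parabolic
subgroups $P_x\supset B$ whose roots are the $\alpha$ with $(\alpha,a_x)\geq0$.
The numbers $\deg_a$ depend only on the images of the $s_x$ in $E|_x/P_x$. So
Definition \ref{def ss} defines the stack $\Bun^{ss}_{G,\omega}$ of semistable
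bundles with flags of type $\{P_x\}$, and $\sB_a\to\Bun^{ss}_{G,\omega}$ is
surjective. Adding a marked point with $a_x=0$ and $P_x=G$ does not change
$\Bun^{ss}_{G,\omega}$.

\begin{thm}[see {\cite[\S2]{TW}}, {\cite[\S9]{T}}, {\cite[Chapter 7]{K}}]
\label{thm moduli}
If $\Bun^{ss}_{G,\omega}$ is nonempty, it is the quotient stack $[Z/H]$ of a
smooth variety by a reductive group, and there is a good quotient
$\sM_{G,\omega}=Z/\!/H$, which is a normal projective variety.
\end{thm}

There is no restriction on the genus here; for properness see also
\cite[\S8]{AHH}. The map $\Bun^{ss}_{G,\omega}\to\sM_{G,\omega}$ has the usual
properties of a good quotient: it is surjective, every morphism to a scheme
factors through it, and direct image along it preserves coherence.

\subsection{Existence of stable bundles}

For $h\in\Phi_0$, let $\delta(h)\geq0$ be the least of the numbers $(\alpha,h)$
and $1-(\alpha,h)$ for $\alpha>0$. It is positive in the interior of $\Phi_0$.
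The following dimension count is of a standard kind (compare
\cite[\S4.2]{HS}).

\begin{lem}\label{lem stable}
If $g-1+\sum_{x\in I}\delta(a_x)>0$, then $\sB$ has an $a$-stable point.
\end{lem}

\begin{proof}
Let $Q\supset B$ be a maximal parabolic subgroup with Lie algebra $\fq$, and let
$R_Q$ be the set of roots of its unipotent radical. The character
$\det\fq=\sum_{\alpha\in R_Q}\alpha$ is a positive multiple of the fundamental
weight. For $d\in\mathbb Z$ and $w\in W^I$, let $\sY$ be the stack of points of
$\sB$ equipped with a reduction $E_Q$ of position $w$ and with
$\deg E_Q(\fq)=d$.

By Riemann--Roch, these $Q$-bundles form a stack of dimension $(g-1)\dim Q-d$.
The orbit $Qw_x^{-1}B/B$ has codimension
$n_x=\#\{\alpha\in R_Q\mid w_x\alpha>0\}$ in $G/B$. The number
$(w_x\alpha,a_x)+\delta(a_x)$ is at most $1$ if $w_x\alpha>0$, and at most $0$
otherwise. Hence
\begin{align*}
\dim\sB-\dim\sY&=(g-1)|R_Q|+d+\sum_x n_x\\
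&\geq\deg_a(E_Q,\det\fq)+|R_Q|\Big(g-1+\sum_x\delta(a_x)\Big).
\end{align*}
Thus $\dim\sY<\dim\sB$ whenever $\deg_a(E_Q,\det\fq)\geq0$. The maps
$\sY\to\sB$ are representable, and there are countably many triples $(Q,d,w)$.
So a very general point of $\sB$ is $a$-stable.
\end{proof}

\subsection{Conformal blocks}\label{sec blocks}

We recall the spaces of \cite{TUY} in the form given in \cite{B} and
\cite[\S2.2]{M}. In this definition $X=(C,I)$ may be any projective nodal curve,
possibly disconnected, with distinct smooth marked points. Choose a set $J$ of
auxiliary smooth points, one on each irreducible component. For $\ell\geq0$, let
$\sH_\ell$ be the tensor product over $J$ of the integrable vacuum modules of
level $\ell$. Let $\lambda=\{\lambda_x\}_{x\in I}$ be dominant weights with
$(\lambda_x,\theta)\leq\ell$, and put $V_\lambda=\bigotimes_xV_{\lambda_x}$.
Then
$$\VV_{X,\fg,\ell,\lambda}
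=\mathrm{Hom}_{\fg\otimes\sO(C\setminus J)}(\sH_\ell\otimes V_\lambda,\mathbb C),
\qquad
\VV_{X,\fg}=\bigoplus_{\ell,\lambda}\VV_{X,\fg,\ell,\lambda},$$
where $\fg\otimes\sO(C\setminus J)$ acts by Laurent expansion at $J$ and by
evaluation at $I$. The product of two blocks is the restriction of their tensor
product along the maps $\sH_{\ell+\ell'}\to\sH_\ell\otimes\sH_{\ell'}$ and
$V_{\lambda+\lambda'}\to V_\lambda\otimes V_{\lambda'}$ that match highest
weight vectors. Up to isomorphism, the algebra does not depend on $J$.

Now let $C$ be smooth and connected again. We view $s_x$ as a $B$-torsor, so
that a weight $\lambda_x$ gives a line bundle $s_x(\lambda_x)$ on $\sB$.

\begin{thm}[see \cite{LS,So}, and {\cite[\S2.3]{M}} for products]\label{thm LS}
There is a line bundle $\sL$ on $\sB$ with
$\sL^{2h^\vee}\cong\det R\Gamma(C,\sE(\fg))^{-1}$ such that
$$\mathbb Z\times X^*(T)^I\to\mathrm{Pic}(\sB),\qquad
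(\ell,\lambda)\mapsto\sL(\ell,\lambda):=
\sL^\ell\otimes\bigotimes_{x\in I}s_x(\lambda_x)^{-1}$$
is an isomorphism. For $\ell\geq0$ and dominant $\lambda_x$ with
$(\lambda_x,\theta)\leq\ell$, there are isomorphisms
$H^0(\sB,\sL(\ell,\lambda))\cong\VV_{X,\fg,\ell,\lambda}$ compatible with
products.
\end{thm}

The tangent complex of $\Bun_G$ is $R\Gamma(C,\sE(\fg))[1]$, and the
anti-canonical bundle of $G/B$ has weight $2\rho$. Therefore
\begin{equation}\label{eq canonical}
K_{\sB}^{-1}=\sL(2h^\vee,2h^\vee c),\qquad\text{where }
c=\{\rho/h^\vee\}_{x\in I}.
\end{equation}

\section{Base loci on the moduli stack}

Throughout this section we assume
\begin{equation}\label{eq many}
|I|\cdot\delta(\rho/h^\vee)>1,
\end{equation}
which can be arranged by adding marked points.

\begin{prop}\label{prop base}
Let $a\in\Phi_0^I$ be rational. A point $\xi$ is $a$-semistable if and only if,
for some $m>0$ with $ma$ integral, some element of $H^0(\sB,\sL(m,ma))$ is
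nonzero at $\xi$. In particular, $\sB_a$ is open.
\end{prop}

Note that $a$ may lie anywhere on the boundary of $\Phi_0^I$. The proof uses two
classical facts about bundles without parabolic structure on a smooth projective
curve.
\begin{itemize}
\item[(A)] If $E$ is a $G$-bundle and $E(\fg)$ is not semistable, then the part
of slope $\geq0$ in its Harder--Narasimhan filtration is $E_Q(\fq)$, for a
unique reduction $E_Q$ to a proper parabolic subgroup $Q\supset B$
(see \cite[\S10]{AB}).
\item[(B)] For every semistable vector bundle $V$ there is a vector bundle
$F\neq0$ with $H^0(V\otimes F)=H^1(V\otimes F)=0$ (see \cite[\S I]{F} and
\cite{Se}).
\end{itemize}
We also need the weights of line bundles at split points.

\begin{lem}\label{lem weight}
Let $\mu$ be a cocharacter of $T$, and let $L$ be either $T$ or the centralizer
of $\mu$. Suppose that $\xi$ has a reduction $E_L$ of position $w$, so that
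$\mathbb G_m$ acts on $\xi$ through $\mu$.
\begin{enumerate}
\item For a vector bundle $F$ on $C$, the weight of $\mathbb G_m$ on
$\det R\Gamma(C,E(\fg)\otimes F)$ is $2h^\vee\rk(F)\deg E_L(\mu)$.
\item The weight on the fibre of $\sL(\ell,\lambda)$ is
$-\ell\deg E_L(\mu)-\sum_x(w_x\mu,\lambda_x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fg=\bigoplus\fg_j$ be the grading by $\mu$. The weight in (1) is
$\sum_jj\,\chi(C,E_L(\fg_j)\otimes F)$. Since $\dim\fg_j=\dim\fg_{-j}$,
Riemann--Roch reduces this to $\rk(F)\sum_jj\deg E_L(\fg_j)$, and
\eqref{eq killing} gives (1). Taking $F=\sO_C$, we see that $\sL$ has weight
$-\deg E_L(\mu)$. The line $s_x(\lambda_x)$ has weight $(w_x\mu,\lambda_x)$,
which gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop base}]
Suppose first that a section $s$ of $\sL(m,ma)$ is nonzero at $\xi$. Let $E_Q$
be a reduction of position $w$ to a maximal parabolic subgroup, and let the
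cocharacter $\mu$ be a positive multiple of its fundamental weight. Describe
$E_Q$ by transition functions $q_{jk}$, in such a way that each $x\in I$ lies in
only one chart and $s_x=w_x^{-1}B$ there. The functions
$\mu(u)q_{jk}\mu(u)^{-1}$ extend to $u=0$, where they take values in the
centralizer of $\mu$. Together with the constant flags $w_x^{-1}B$, they define
a $\mathbb G_m$-equivariant family $\{\xi_u\}_{u\in\mathbb A^1}$ with
$\xi_1=\xi$. The pull-back of $s$ to $\mathbb A^1$ is invariant and nonzero, so
its order at $0$ equals the weight of the fibre at $\xi_0$. By Lemma
\ref{lem weight}, this weight is $-m\deg_a(E_Q,\mu)$. Hence
$\deg_a(E_Q,\mu)\leq0$.

We prove the converse in three steps.

\smallskip
{\bf Step I}: \emph{a bundle on a cyclic cover.}
Choose $N>0$ such that all the $Na_x$ are cocharacters, and a rational function
$f$ on $C$ with a simple zero at each $x\in I$. Let $\pi:\widehat C\to C$ be the
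smooth cyclic cover given by $t^N=f$. There is a single point $\hat x$ over each
$x\in I$, and $t$ is a local coordinate at $\hat x$. The other branch points
play no role.

Let $(E,\{s_x\})$ be a family over a scheme $S$. \'Etale locally along
$\{x\}\times S$, choose a trivialization $v:E\to G$ in which $s_x=B$. Define a
$G$-bundle $\widehat E$ on $\widehat C\times S$ as follows. It equals $\pi^*E$
away from the divisors $\{\hat x\}\times S$, and along each of them
$t^{Na_x}v$ is declared to be a trivialization.

This does not depend on $v$. Indeed, another choice is $\gamma v$, where
$\gamma$ takes values in $B$ along $\{x\}\times S$. Near this divisor, $\gamma$
lies in the big cell $B^-B$, and its negative root coordinates are divisible by
$f=t^N$. Conjugation by $t^{Na_x}$ multiplies the coordinate of a root $\alpha$
by $t^{N(\alpha,a_x)}$. The exponent is $\geq0$ for $\alpha>0$ and $\geq-N$ for
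$\alpha<0$, so $t^{Na_x}\gamma\,t^{-Na_x}$ is regular. Thus the local
constructions glue, and we obtain a $G$-bundle $\widehat{\sE}$ on
$\widehat C\times\sB$. The action of the Galois group on $\pi^*E$ extends to
$\widehat E$, because it changes $t^{Na_x}$ only by a constant element of $T$.

Let $E_Q$ be a reduction of position $w$, where $Q$ is parabolic or $Q=T$. In a
trivialization of $E_Q$ near $x$ with $s_x=w_x^{-1}B$, the modification is given
by the $T$-valued function $t^{Nw_x^{-1}a_x}$. So $E_Q$ induces a reduction
$\widehat E_Q$ of $\widehat E$, and $\widehat E_Q(\chi)$ is $\pi^*E_Q(\chi)$
twisted by the divisor $\sum_xN(w_x\chi,a_x)\hat x$. In particular,
\begin{equation}\label{eq degree}
\deg\widehat E_Q(\chi)=N\deg_a(E_Q,\chi).
\end{equation}

{\bf Step II}: \emph{a theta function.}
Let $\xi$ be $a$-semistable. We claim that $\widehat E(\fg)$ is semistable. If
not, the reduction given by (A) is Galois invariant, by uniqueness. Over the
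generic point it therefore descends to a section of $E/Q$, which extends over
$C$ because $G/Q$ is projective. Hence it is of the form $\widehat E_Q$. As
$\widehat E(\fg)$ is unstable of degree zero, we have
$\deg\widehat E_Q(\fq)>0$. The character $\det\fq$ is dominant, so
\eqref{eq degree} contradicts the semistability of $\xi$.

By (B), there is a vector bundle $F\neq0$ on $\widehat C$ such that
$\widehat E(\fg)\otimes F$ has no cohomology. The perfect complex
$R\Gamma(\widehat C,\widehat{\sE}(\fg)\otimes F)$ on $\sB$ then has rank zero.
So the line bundle
$$\Theta=\det R\Gamma(\widehat C,\widehat{\sE}(\fg)\otimes F)^{-1}$$
has a canonical section over all of $\sB$, which is nonzero exactly where the
complex is acyclic. In particular, it is nonzero at $\xi$.

\smallskip
{\bf Step III}: \emph{the class of $\Theta$.}
Write $\Theta=\sL(\ell,\lambda)$ by Theorem \ref{thm LS}, and put
$m=2h^\vee N\rk(F)$. Any $T$-bundle $E_T$ and any $w\in W^I$ define a point of
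$\sB$, on which every cocharacter $\mu$ of $T$ acts. By Lemma
\ref{lem weight}(1) on $\widehat C$ and by \eqref{eq degree}, the weight of
$\Theta$ at this point is $-m\deg_a(E_T,\mu)$. Comparing with Lemma
\ref{lem weight}(2), we get
$$(\ell-m)\deg E_T(\mu)+\sum_{x\in I}(w_x\mu,\lambda_x-ma_x)=0$$
for all $E_T$, $w$ and $\mu$. Varying $E_T$ gives $\ell=m$. Averaging over the
$w_y$ with $y\neq x$ then gives $\lambda_x=ma_x$. Thus $\Theta=\sL(m,ma)$.
\end{proof}

Semistability is decided by the signs of the affine functions
$$a\mapsto d+\sum_{x\in I}(w_x\varpi,a_x),$$
where $d\in\mathbb Z$, $w\in W^I$ and $\varpi$ is a fundamental weight. Their
zero sets are called \emph{walls}. Only finitely many walls meet the compact set
$\Phi_0^I$. They cut its interior into finitely many open \emph{chambers}, whose
closures are rational polytopes. For $a$ in a chamber $\sigma$, the locus
$\sB_\sigma:=\sB_a$ does not depend on $a$, and
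\begin{equation}\label{eq closure}
\sB_\sigma\subset\sB_b\qquad\text{for all }b\in\overline\sigma.
\end{equation}
We call $\sigma$ \emph{effective} if $\sB_\sigma\neq\emptyset$. In that case
Theorem \ref{thm moduli}, applied to a rational point of $\sigma$, shows that
$\sB_\sigma$ is of finite type and has a projective good quotient
$p:\sB_\sigma\to M_\sigma$.

\begin{cor}\label{cor chambers}
\begin{enumerate}
\item $\sB_b\neq\emptyset$ for all $b$ sufficiently close to $c$.
\item Every rational $a\in\Phi_0^I$ with $\sB_a\neq\emptyset$ lies in the
closure of an effective chamber.
\item Let $\sigma$ be effective and $b\in\overline\sigma$ be rational. For some
$m>0$, there are finitely many elements of $H^0(\sB,\sL(m,mb))$ with no common
zero on $\sB_\sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \eqref{eq many} and Lemma \ref{lem stable}, there is a $c$-stable point.
It stays stable on any ball about $c$ in $\Phi_0^I$ that meets only walls
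through $c$.

(2) Choose a rational $b$ close to $c$ and on no wall. The nonempty open
substacks $\sB_a$ and $\sB_b$ meet, since $\sB$ is irreducible. A common point
is semistable for every weight in the segment $[a,b]$. The points of $(a,b]$
close to $a$ lie in a single chamber, which is therefore effective.

(3) By \eqref{eq closure} and Proposition \ref{prop base}, the nonvanishing loci
of the sections of the bundles $\sL(m,mb)$ cover $\sB_\sigma$. Take a finite
subcover, and raise the sections to suitable powers.
\end{proof}

\section{Moduli spaces are of Fano type}

In this section we prove

\begin{thm}\label{thm fano}
Let $\omega=(\{P_x\}_{x\in I},a)$ be parabolic data on a smooth projective curve
of genus $g$. If $M=\sM_{G,\omega}$ is nonempty, there is an effective
$\mathbb Q$-divisor $\Delta$ with $(M,\Delta)$ klt and $-(K_M+\Delta)$ ample. If
$g\geq2$, then $M$ is nonempty.
\end{thm}

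The last assertion is contained in Lemma \ref{lem stable}. For the first one, we
add marked points of weight zero, and so assume \eqref{eq many}.

\begin{lem}\label{lem charts}
Let $\sigma$ be an effective chamber. Then $\sB_\sigma$ is a smooth
Deligne--Mumford stack with coarse space $M_\sigma$. Moreover, $M_\sigma$ has a
finite \'etale covering family of quotients $U/\Gamma$, where $U$ is a smooth
affine variety \'etale over $\sB_\sigma$ and $\Gamma$ is a finite group.
\end{lem}

\begin{proof}
Let $\mathbb G_m$ act on a point $\xi\in\sB_\sigma$ by automorphisms. By
Proposition \ref{prop base}, it acts trivially on the fibre of $\sL(m,mb)$ for
every rational $b\in\sigma$. These bundles span $\mathrm{Pic}(\sB)_{\mathbb Q}$,
so it acts trivially on all the lines $s_x(\lambda_x)$. Hence the homomorphism
$\mathbb G_m\to\mathrm{Aut}(s_x)\cong B$ is trivial. A torus that acts trivially
on one fibre of $E$ acts trivially on $E$. So $\mathrm{Aut}(\xi)$ contains no
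nontrivial torus.

Write $\sB_\sigma=[Z/H]$ as in Theorem \ref{thm moduli}. The stabilizers of
closed orbits are reductive, and therefore finite. The closure of a non-closed
orbit would contain a closed orbit of smaller dimension, so all orbits are
closed. The lemma now follows from Luna's slice theorem \cite{Lu}.
\end{proof}

We call these finitely many $U$ the \emph{charts} of $\sigma$. Let
$0\neq s\in H^0(\sB,K_{\sB}^{-m})$ with $m>0$. The map
$p:\sB_\sigma\to M_\sigma$ is \'etale over a dense open set, so $s^{-1}$
descends to a rational $m$-canonical form $\eta$ on $M_\sigma$. Put
$$\Delta_\sigma(s)=-\tfrac1m\dv(\eta),\qquad\text{so that}\qquad
K_{M_\sigma}+\Delta_\sigma(s)\sim_{\mathbb Q}0.$$
For a chart $q:U\to M_\sigma$ with ramification divisor $\mathrm{Ram}(q)$, the
Hurwitz formula gives
\begin{equation}\label{eq hurwitz}
q^*\Delta_\sigma(s)=\tfrac1m\dv(s|_U)+\mathrm{Ram}(q).
\end{equation}
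In particular, $\Delta_\sigma(s)$ is effective.

\begin{lem}\label{lem klt}
Suppose that, for one effective chamber $\tau$, the section $s$ vanishes to
order less than $m$ at every point of every chart of $\tau$. Then
$(M_\sigma,\Delta_\sigma(s))$ is klt for every effective chamber $\sigma$.
\end{lem}

\begin{proof}
Let $q:U\to M_\tau$ be a chart. The divisor $D=\frac1m\dv(s|_U)$ has
multiplicity less than one at each point of the smooth variety $U$, so $(U,D)$
is klt (see \cite[Proposition 9.5.13]{La}). By \eqref{eq hurwitz}, we have
$K_U+D=q^*(K_{M_\tau}+\Delta_\tau(s))$. The klt property is \'etale local and
descends along finite crepant maps (see \cite[Proposition 5.20]{KM}). Hence
$(M_\tau,\Delta_\tau(s))$ is klt.

The projective varieties $M_\sigma$ and $M_\tau$ share a dense open set, namely
the coarse space of $\sB_\sigma\cap\sB_\tau$, and $\eta$ is the same form on
both. For either pair, the discrepancy of a divisorial valuation $\nu$ of the
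common function field is $\frac1m\mathrm{ord}_\nu(\eta)$. So the two pairs have
the same discrepancies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fano}]
By Corollary \ref{cor chambers}, there are effective chambers $\sigma$ and
$\tau$ with $a\in\overline\sigma$ and $c\in\overline\tau$. Let $A$ be an
effective ample Cartier divisor on $M_\sigma$, and let $\overline A$ be the
closure of $p^*A$ in the smooth stack $\sB$.

By \eqref{eq canonical}, for $k\gg0$ the bundle $K_{\sB}^{-k}(-\overline A)$ has
the form $\sL(\ell,\ell b)$, with $\ell>0$ and $b$ close to $c$. By Corollary
\ref{cor chambers}(1) and Proposition \ref{prop base}, a positive power of it
has a nonzero section. This gives $0\neq s_1\in H^0(\sB,K_{\sB}^{-m_1})$ with
$m_1>0$ and $\dv(s_1)\geq\overline A$. Let $r$ bound the order of vanishing of
$s_1$ at the points of the charts of $\tau$.

By Corollary \ref{cor chambers}(3), for some $m_0>r+1$ there is a finite
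dimensional subspace of $H^0(\sB,K_{\sB}^{-m_0})$ with no base point on
$\sB_\tau$. By Bertini's theorem, a general element $s_0$ of it has a smooth,
possibly empty, divisor on each chart of $\tau$. So Lemma \ref{lem klt} applies
to $s=s_0s_1$ and $m=m_0+m_1$, and $(M_\sigma,\Delta_\sigma(s))$ is klt. By
\eqref{eq hurwitz}, the divisor $\Delta'=\Delta_\sigma(s)-\frac1mA$ is
effective. Thus $(M_\sigma,\Delta')$ is klt, and
$$-(K_{M_\sigma}+\Delta')\sim_{\mathbb Q}\tfrac1mA$$
is ample.

Finally, the dominant map
$\sB_\sigma\subset\sB_a\to\Bun^{ss}_{G,\omega}\to M$ induces a surjective
morphism $M_\sigma\to M$. By a theorem of Fujino and Gongyo
\cite[Corollary 5.2]{FG}, the existence of a klt pair with ample anti-log
canonical divisor passes along surjective morphisms of normal projective
varieties. This completes the proof.
\end{proof}

\section{Finite generation}

This section contains the proof of

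\begin{thm}\label{thm fg}
Let $\fg$ be a simple Lie algebra, and let $X=(C,I)$ be a projective nodal curve
with distinct smooth marked points. Then $\VV_{X,\fg}$ is finitely generated. In
particular, this holds for every $X\in\overline{\sM}_{g,n}$.
\end{thm}

We will use the following case of Hilbert's finiteness theorem.
\begin{itemize}
\item[(C)] If a finitely generated $\mathbb C$-algebra is graded by a lattice
$\Lambda$, then the sum of its components with degrees in a subgroup $\Lambda'$
is finitely generated.
\end{itemize}
Indeed, this sum is the ring of invariants of
$\mathrm{Hom}(\Lambda/\Lambda',\mathbb C^*)$.

\begin{proof}[Proof of Theorem \ref{thm fg} for smooth curves]
The algebra of a disjoint union is the part of the tensor product in which the
levels agree. The algebra of $(C,I)$ is the part of the algebra of
$(C,I\sqcup I')$ in which the weights at $I'$ vanish. By (C), we may therefore
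assume that $C$ is connected and that \eqref{eq many} holds.

For an effective chamber $\sigma$, let $\Lambda_\sigma$ be the set of lattice
points $e=(\ell,\lambda)$ in the closed cone over
$\{1\}\times\overline\sigma$. By Theorem \ref{thm LS},
$$R_\sigma=\bigoplus_{e\in\Lambda_\sigma}H^0(\sB,\sL(e))$$
is a subalgebra of $\VV_{X,\fg}$. If $\VV_{X,\fg,\ell,\lambda}\neq0$ and
$\ell>0$, then $\sB_{\lambda/\ell}\neq\emptyset$ by Proposition
\ref{prop base}. So $(\ell,\lambda)$ lies in some $\Lambda_\sigma$, by Corollary
\ref{cor chambers}(2). If $\ell=0$, then $\lambda=0$. Hence $\VV_{X,\fg}$ is the
sum of the finitely many $R_\sigma$, and it suffices to show that each of them
is finitely generated.

Apply Corollary \ref{cor chambers}(3) to the vertices of $\overline\sigma$. We
obtain lattice points $e_1,\dots,e_r$ that span the cone, and finite dimensional
subspaces $S_j\subset H^0(\sB,\sL(e_j))$ with no base point on $\sB_\sigma$.
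They define a morphism
$$\varphi:\sB_\sigma\to\mathbb P:=\prod_{j=1}^r\mathrm{Proj}(\mathrm{Sym}\,S_j),
\qquad\varphi^*\sO(k)=\sL\Big(\sum_jk_je_j\Big).$$
Put $S=\mathrm{Sym}(S_1\oplus\dots\oplus S_r)$. Since $\varphi$ factors through
the projective good quotient $M_\sigma$, the sheaf $\sF_e=\varphi_*\sL(e)$ is
coherent for every $e\in\Lambda_\sigma$. Since $\sB$ is smooth and irreducible,
restriction to $\sB_\sigma$ is injective on sections. The projection formula
thus gives an inclusion of $S$-modules
\begin{equation}\label{eq inclusion}
\bigoplus_{k\in\mathbb Z_{\geq0}^r}H^0\Big(\sB,\sL\big(e+\sum_jk_je_j\big)\Big)
\hookrightarrow
\bigoplus_{k\in\mathbb Z_{\geq0}^r}H^0(\mathbb P,\sF_e(k)).
\end{equation}
The right side is the module of sections of the pull-back of $\sF_e$ to
$\mathbf{Spec}_{\mathbb P}\bigoplus_{k\geq0}\sO(k)$. This scheme is closed in
$\mathbb P\times\mathrm{Spec}\,S$, hence proper over $S$. So the right side of
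\eqref{eq inclusion} is a finite $S$-module. As $S$ is noetherian, so is the
left side.

Every element of $\Lambda_\sigma$ can be written as $e+\sum_jk_je_j$, where
$k\in\mathbb Z^r_{\geq0}$ and $e$ is one of the finitely many lattice points in
$\sum_j[0,1]e_j$. Therefore $R_\sigma$ is a finite $S$-module, and in particular
a finitely generated algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fg} for nodal curves]
We use induction on the number of nodes. Let $X^+$ be obtained by normalizing
one node and marking its two preimages. By the induction hypothesis and (C), the
algebra
$$R=\bigoplus_\mu R_\mu,\qquad
R_\mu=\bigoplus_{\ell\geq(\mu,\theta)}\ \bigoplus_\lambda
\VV_{X^+,\fg,\ell,\lambda\cup\{\mu,\mu^*\}}$$
is finitely generated, where $\mu$ runs over the dominant weights. Identify
$V_\mu\otimes V_{\mu^*}$ with $\mathrm{End}(V_\mu)$. The factorization theorem
of \cite{TUY} (see also \cite[\S3]{M}) states that
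$$\iota:R\to\VV_{X,\fg},\qquad
\iota(\phi)=\phi(\,\cdot\otimes\mathrm{id}_{V_\mu})\quad\text{for }\phi\in R_\mu$$
is a linear isomorphism.

Let $\phi\in R_\mu$ and $\psi\in R_\nu$ be homogeneous. The product
$\iota(\phi)\iota(\psi)$ is obtained by inserting the identity of
$V_\mu\otimes V_\nu$ into $\phi\otimes\psi$. Decompose $V_\mu\otimes V_\nu$ into
irreducible summands $V_\kappa$, and the identity into the corresponding
projectors. The restriction of $\phi\otimes\psi$ to each
$\mathrm{End}(V_\kappa)$ is again an invariant form, so it defines an element of
$R_\kappa$. The summand $V_{\mu+\nu}$ occurs once and contributes $\phi\psi$, up
to a nonzero scalar $z$ coming from the identifications. All the other summands
have $(\kappa,\rho)<(\mu+\nu,\rho)$. Hence
\begin{equation}\label{eq triangular}
\iota(\phi)\iota(\psi)\in z\,\iota(\phi\psi)+
\sum_{(\kappa,\rho)<(\mu+\nu,\rho)}\iota(R_\kappa).
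\end{equation}
Choose finitely many homogeneous generators of $R$. By \eqref{eq triangular} and
induction on $(\mu,\rho)$, the subalgebra generated by their images contains
every $\iota(R_\mu)$. So these images generate $\VV_{X,\fg}$.
\end{proof}

\begin{rmk}
In \cite[\S5]{ZZ}, the algebra of a nodal curve is identified with a subalgebra
of the algebra of its normalization. We use only the weaker relation
\eqref{eq triangular}, which underlies Manon's degeneration of $\VV_{X,\fg}$ to
$R$ (see \cite[\S3]{M}).
\end{rmk}

\end{document}
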